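# The short-wave cutoff of the Laplacian instability of planar streamer ionization fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Negative streamer ionization fronts are pulled fronts that are unstable against transversal perturbations. Derks, Ebert and Meulenbroek conjectured from numerical data that the largest unstable wave number $k_0$ is proportional to the inverse diffusion length $\Lambda^*$. We prove this conjecture in two forms. For Townsend ionization and bounded diffusion constant $D$, the ratio $k_0/\Lambda^*$ lies between two positive constants for all electric fields. As $D\to0$, it converges, uniformly in the field, to a universal number $\kappa_*\in(1/8,1/2)$. In the same limit, the rescaled dispersion relation converges to a universal decreasing curve. The proof rests on a positivity structure of the eigenvalue problem in the diffusive layer. We also prove the long-wave instability for all parameters and find a term of order $k^{3/2}$ that is missing from the known expansion.

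## 1 Introduction

### 1.1 Streamer fronts and their Laplacian instability

A streamer is an ionized channel that grows into a non-ionized gas. Its head carries a thin charged front. A protrusion of this front enhances the local electric field and therefore advances faster, which is a mechanism for branching. The basic quantitative question concerns a planar front in a far field $E_\infty<0$: which transversal wave numbers $k$ grow, and at what rate $s(k)$?

Planar fronts of the minimal streamer model were constructed by Ebert, van Saarloos and Caroli [2]. With electron diffusion $D>0$ they are pulled by a leading edge of width $\ell_D=1/\Lambda^*$. The usual solvability method for curvature corrections fails for such fronts [3].

### 1.2 The dispersion relation with and without diffusion

For $D=0$, Arrayás and Ebert [4] found that $s(k)$ saturates at $f_\infty/2$ for large $k$, where $f_\infty$ is the ionization rate ahead of the front. So it is diffusion that has to cut off the instability.

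A formal boundary layer calculation by Arrayás, Fontelos and Trueba [5] (see also [6]) gave the cutoff $k_0\approx\Lambda^*/\sqrt2$. This calculation was disputed in [7]. Derks, Ebert and Meulenbroek [1] computed $s(k)$ with an Evans function and found $k_0\approx\Lambda^*/4$ for five parameter pairs. They conjectured that $k_0$ is proportional to $\Lambda^*$, and proposed an analysis of the diffusive layer as a route to a derivation. They also derived $s=c^*k+O(k^2)$ for small $k$ by an expansion, and $s\sim-Dk^2$ for large $k$. Neither limit locates $k_0$. We know of no later proof of the conjecture.

### 1.3 Results and method

It will be shown that
$$
k_0=(\kappa_*+o(1))\,\Lambda^*,\qquad \tfrac18<\kappa_*<\tfrac12,
$$
when the diffusive layer is thin. The number $\kappa_*$ depends neither on the field nor on the ionization law, and complex growth rates are taken into account. For arbitrary parameters we bound $k_0/\Lambda^*$ from above and below.

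The main step is to integrate the layer equation once, as is done with the cumulative mass in radial chemotaxis models [8]. Although the transversal problem remains nonlocal, it then has a positive kernel. Its principal eigenfunction is convex as a function of the electron density, and this forces the growth rate to decrease with $k$.

### 1.4 Organization of the paper

Section 2 collects the properties of the fronts. In section 3 we state the theorems and exclude unstable short waves. Section 4 treats small wave numbers. The diffusive layer is analyzed in section 5, and section 6 transfers the result to the full model. Section 7 compares it with earlier formulas.

## 2 The model and its pulled fronts

In this section we rescale the model to the diffusion length and derive estimates for the fronts that hold for all parameters.

### 2.1 Model equations and scales

The electron density $\sigma$, the ion density $\rho$ and the field $\mathbf E=-\nabla\phi$ obey
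$$
\partial_t\sigma=D\nabla^2\sigma+\nabla\cdot(\sigma\mathbf E)+\sigma f(|\mathbf E|),\qquad
\partial_t\rho=\sigma f(|\mathbf E|),\qquad
\nabla\cdot\mathbf E=\rho-\sigma .\tag{2.1}
$$
Here $f(x)=x\alpha(x)$, where $\alpha$ is smooth and nondecreasing on $[0,\infty)$, $\alpha(0)=0$, and $\alpha(x)>0$ for $x>0$. The Townsend law is $\alpha(x)=e^{-1/x}$. As in [1], put
$$
f_\infty=f(|E_\infty|),\qquad \Lambda^*=\frac1{\ell_D}=\sqrt{\frac{f_\infty}D},\qquad
v^*=|E_\infty|+2\sqrt{Df_\infty},\qquad c^*=E_\infty\frac{dv^*}{dE_\infty}.
$$
We use the dimensionless numbers
$$
\epsilon=\ell_D\,\alpha(|E_\infty|)\ \le\ \gamma=\ell_Df'(|E_\infty|)\ \le\ \delta=\ell_D\max_{[0,|E_\infty|]}f' .
$$
Then $v^*=|E_\infty|(1+2\epsilon)$ and $c^*=|E_\infty|(1+\gamma)$. For the Townsend law $f'$ is increasing, and
$$
\delta^2=D\,x(1+x)^2e^{-x}<3D,\qquad x=1/|E_\infty|.\tag{2.2}
$$

### 2.2 Planar fronts

Let $\xi$ be the coordinate moving with velocity $v^*$, and let $y=\Lambda^*\xi$. From now on primes denote $d/dy$. Write a planar profile as
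$$
\sigma_0=f_\infty n,\qquad \rho_0=f_\infty r,\qquad E_0=E_\infty(1-\epsilon m).
$$
Put $v=2+1/\epsilon$ and $F(m)=f(|E_\infty|(1-\epsilon m))/f_\infty$. For $0\le m\le1/\epsilon$,
$$
0\le F\le1-\epsilon m,\qquad -\delta\le F_m\le0,\qquad F(0)=1,\qquad F_m(0)=-\gamma.\tag{2.3}
$$
The front equations of [1, 2] become
$$
n'=vr-(2+m)n,\qquad vr'=-nF(m),\qquad m'=r-n.\tag{2.4}
$$
A *front* is a solution with $n>0$ and $m<1/\epsilon$ that connects some $(n^-,n^-,1/\epsilon)$, $n^->0$, at $y=-\infty$ to $(0,0,0)$ at $y=+\infty$.

With $q=n-r$, $z=-n'/n$ and $\Gamma=1/\epsilon-m+F/v$, equations (2.4) imply
$$
\begin{aligned}
&q'=-vq+\Gamma n, && n''+(2+m)n'+(F-q)n=0,\\
&vr=(2+m-z)n,\qquad && z'=z^2-(2+m)z+F-q .
\end{aligned}\tag{2.5}
$$
The next lemma adds estimates to the phase space construction of [2].

**Lemma 1.** *Fronts exist for all $E_\infty<0$ and $D>0$. Every front satisfies*
$$
q>0,\qquad n\le1,\qquad |z|<1,\qquad \frac1v\int_0^mF\le r\le\epsilon m,\tag{2.6}
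$$
$$
n=(ay+b)e^{-y}+O(y^2e^{-2y})\quad(y\to\infty),\qquad a>0.\tag{2.7}
$$
*For fixed $\alpha$ and $(E_\infty,D)$ in a compact set, the triples $(E_\infty,D,n^-)$ of fronts form a compact set.*

*Proof.* The rest points $(n^-,n^-,1/\epsilon)$ form a normally hyperbolic line. Each has one unstable direction, with rate $\lambda^->0$ given by $\lambda^-(v+\lambda^-)=n^-$. Follow the unstable orbit on which $m$ decreases. Every front is such an orbit.

We have $z(-\infty)=0$. As long as $m\ge0$, (2.5) preserves $q>0$ and $z<1$, and hence $n>0$ and $r>0$. So $m$ and $r$ decrease. The orbit either crosses $m=0$ transversally or converges to a point $(0,0,m_+)$ with $m_+\ge0$.

In the second case, integration of the equation for $q$ and (2.3) give
$$
vm\ge\int_y^\infty\Gamma n\ge\frac1\epsilon\int_y^\infty Fn=\frac{vr}\epsilon .
$$
Thus $r\le\epsilon m$ and $n^-\le1$. At an interior maximum of $n$, (2.5) gives $n\le F+r\le1$, so $n\le1$ everywhere. Since $z'\ge3-q>0$ at $z=-1$, we get $z>-1$.

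Crossing is an open condition on $(E_\infty,D,n^-)$, and it holds for $n^->1$. Convergence with $m_+>0$ is also open, because these rest points are normally attracting. It holds if $vn^-<\int_0^{1/\epsilon}F$, because $r>0$ and $v\,dr/dm=nF/q\ge F$. The remaining values of $n^-$ give the fronts. This proves existence and compactness, and the last inequality also completes (2.6).

Finally, $r'/r\le-F/(3+m)$, so $r$, $n$ and $m$ decay exponentially. The equation for $n$ is then an exponentially small perturbation of $n''+2n'+n=0$. This gives (2.7) with $(a,b)\ne(0,0)$, its differentiated version, and $z\to1$. Now $(e^yn)'=e^yn(1-z)>0$, and $(e^yn)''=e^yn(mz+1-F+q)>0$ for large $y$. Hence $a>0$. ∎

**Lemma 2.** *Let $(N,R,\mathcal E)$ solve the linearization of (2.4) about a front, with limit $(1,1,0)$ at $-\infty$. Then $\mathcal E(+\infty)<0$.*

*Proof.* The ratio $\omega=r/q$ satisfies
$$
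\omega'=H(m,\omega):=v\omega-(1+\omega)(F/v+\Gamma\omega).
$$
As $H_m>0$ and $m'<0$, we have $\omega''<0$ wherever $\omega'=0$. Since $\omega(-\infty)=\infty$, it follows that $H=\omega'<0$ everywhere.

View the unstable orbits as graphs over $t=1/\epsilon-m$, so that $dq/dt=-v+\Gamma(1+\omega)$ and $d\omega/dt=H/q$. Let a dot denote $\partial/\partial n^-$ at fixed $t$. Then
$$
\dot q'=q\Gamma\dot\omega,\qquad \dot\omega'=H_\omega\dot\omega-(H/q)\dot q .
$$
This system is cooperative. As $t\to0$, $q/t\to\lambda^-$ and $t\omega\to v+\lambda^-$, smoothly in $n^-$. So $\dot q$ and $\dot\omega$ are positive initially and remain so, and $\dot q$ increases.

Up to a multiple of the translation mode, $(N,R,\mathcal E)$ is the derivative of the orbit with respect to $n^-$ at fixed $y$. Therefore $\dot q=N-R+(q'/q)\mathcal E$, which tends to $-\mathcal E(+\infty)$. ∎

### 2.3 The diffusive layer

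**Lemma 3.** *Normalize fronts by $m(0)=1$. As $\delta\to0$, $(n,m,z)$ converges locally uniformly to the unique solution of*
$$
m'=-n,\qquad n'=m-(2+m)n=-zn,\qquad 0<n\le1,\qquad m(0)=1.\tag{2.8}
$$
*Along this solution $m$ decreases from $\infty$ to $0$, $n$ decreases from $1$ to $0$, and $z>0$ increases strictly to $1$. Moreover*
$$
1-n\ge\frac1{1+m},\qquad (1-z)^2>n(2-n),\qquad z>\tfrac12-n.\tag{2.9}
$$

*Proof.* By (2.3) and (2.6), $r\to0$ and $vr-m\to0$ locally uniformly. Subsequences therefore converge in $C^1_{\rm loc}$ to solutions of the differential equations (2.8) with $m\ge0$ and $|n'|\le n\le1$. As $m(0)=1$, $n$ is not identically zero, so it is positive.

The origin is the only rest point, so $m$ runs from $\infty$ to $0$. Two solutions $n_1(m)$, $n_2(m)$ obey
$$
\frac{d}{dm}(n_1-n_2)=\frac{m}{n_1n_2}(n_1-n_2).
$$
Since both are bounded, they coincide. The identity $m=(2+m-z)n$ with $|z|\le1$ gives the limits of $n$ and the first inequality in (2.9).

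Put $p=-n'$ and $\beta=2+m-2z\ge m$. Differentiation gives
$$
p'+(2+m)p=n(1-n),\qquad z'+\beta z=1-n-z^2,\qquad z''+\beta z'=2p.\tag{2.10}
$$
The integrating factors decay like Gaussians at $-\infty$, so $p>0$ and $z'>0$. Elimination of $m$ yields
$$
(1-n)z'=(1-z)^2-n(2-n).
$$
This gives the second inequality and $z(\infty)=1$.

The function $z+n-\frac12$ is positive near $-\infty$. At a first zero we would have $n<\frac12$ and
$$
(1-n)(z+n)'=\tfrac14-\tfrac32n+\tfrac72n^2-n^3\ge\tfrac14-\tfrac32n+3n^2>0,
$$
which is impossible. ∎

## 3 The transversal eigenvalue problem

We now state the results and rewrite the eigenvalue problem in a form to which the maximum principle applies.

### 3.1 Linear perturbations and statement of the results

Perturb $(\sigma,\rho,\phi)$ by $(f_\infty N,f_\infty R,-D\Phi)(y)\,e^{ikx+st}$, and put
$$
\kappa=k/\Lambda^*>0,\qquad S=s/f_\infty,\qquad \lambda=S+\kappa^2,\qquad \mathcal E=\Phi'.
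$$
The linearization of (2.1) is
$$
\begin{aligned}
\lambda N&=N''+(2+m)N'+(F+r-2n)N+nR+(n'+nF_m)\mathcal E,\\
SR&=vR'+FN+nF_m\mathcal E,\\
\kappa^2\Phi-\Phi''&=N-R .
\end{aligned}\tag{3.1}
$$
Following [1], $s$ with $\operatorname{Re}s>0$ is an *unstable eigenvalue* if (3.1) has a nontrivial bounded solution with
$$
N(y)e^{\theta y}\to0\quad(y\to\infty)\qquad\text{for every }\theta<1.\tag{3.2}
$$
In that case we call $k$ unstable. Let $k_0$ be the supremum of the unstable wave numbers. The following statements hold for every front.

**Theorem 4.** *For all $E_\infty<0$ and $D>0$ we have $0<k_0\le2(1+\delta)\Lambda^*$. For small $k>0$ there is a real eigenvalue*
$$
s(k)=c^*k+(c^*-v^*)\sqrt{c^*/f_\infty}\;k^{3/2}+O(k^2),\tag{3.3}
$$
*locally uniformly in $(E_\infty,D)$.*

**Theorem 5.** *There are a number $\kappa_*\in(\frac18,\frac12)$ and an analytic function $S_*$ on $(0,\kappa_*]$, both independent of $\alpha$, $E_\infty$ and $D$, with*
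$$
S_*(0+)=\tfrac12,\qquad dS_*/d\kappa<-2\kappa,\qquad S_*(\kappa_*)=0,
$$
*such that the following holds.*

1. *$k_0/\Lambda^*\to\kappa_*$ as $\delta\to0$.*
2. *Given $\kappa_1>0$, for small $\delta$ every $k\in[\kappa_1\Lambda^*,k_0)$ is unstable. On this interval the eigenvalue $s(k)$ of largest real part is real and simple, and it decreases strictly to $0$.*
3. *$s(\kappa\Lambda^*)/f_\infty\to S_*(\kappa)$ as $\delta\to0$, locally uniformly on $(0,\kappa_*)$.*

**Corollary 6.** *Assume the Townsend law. For every $D_0$ there is $c_0>0$ such that*
$$
c_0\Lambda^*\le k_0\le2\big(1+\sqrt{3D}\big)\Lambda^*\qquad\text{for all }E_\infty<0,\ 0<D\le D_0 .
$$
*Moreover $k_0/\Lambda^*\to\kappa_*$ as $D\to0$, uniformly in $E_\infty$. The same limit holds for fixed $D$ as $|E_\infty|\to\infty$ or $|E_\infty|\to0$.*

*Proof.* The upper bound and the limits follow from the theorems and (2.2). Theorem 5 gives $k_0\ge\Lambda^*/8$ for $\delta$ below some $\delta_1$. By (2.2), the parameters with $\delta\ge\delta_1$ and $D\le D_0$ form a compact set. There the lower bound follows from (3.3). ∎

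### 3.2 Formulation in a weighted space

For $0<\eta<\min(1,\kappa)$, let $X=X_\eta$ be the space of continuous functions with finite norm $\|u\|=\sup e^{\eta y}|u|$. For a front, or for the profile (2.8), define
$$
\mathcal L=\partial_y^2+\beta\partial_y,\qquad \beta=2+m-2z>m>0.
$$

**Lemma 7.** *Let $\operatorname{Re}\lambda>\eta^2$. Then $\operatorname{Re}\lambda-\mathcal L$ satisfies the maximum principle among functions that are $O(e^{\eta|y|})$. Let $V\ge0$ be bounded and continuous, and let $g\in X$. Then $(\lambda-\mathcal L+V)u=g$ has exactly one solution in this class, and*
$$
|u|\le(\operatorname{Re}\lambda-\mathcal L)^{-1}|g|,\qquad
\|u\|\le\frac{\|g\|}{\operatorname{Re}\lambda-\eta^2},\qquad
\|u'\|\le C(\|u\|+\|\mathcal Lu\|).
$$

*Proof.* Since $\beta\ge0$, we have $(\operatorname{Re}\lambda-\mathcal L)e^{-\eta y}\ge(\operatorname{Re}\lambda-\eta^2)e^{-\eta y}$. Take $\eta<\eta_1<\sqrt{\operatorname{Re}\lambda}$. The coefficient $\beta$ tends to $0$ at $+\infty$ and grows at most linearly at $-\infty$. Hence $e^{-\eta_1y}+\theta e^{\eta_1y}$ is a strict supersolution for small $\theta>0$. This barrier gives the maximum principle.

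Where $u\ne0$ we have $(\operatorname{Re}\lambda-\mathcal L)|u|\le|g|$. Uniqueness and the first two bounds follow. Existence follows by taking limits of Dirichlet problems on growing intervals.

For the last bound, treat real and imaginary parts separately. Bound $u'$ at one point of $[y-1,y]$ by the mean value theorem, and integrate $u''+\beta u'=\mathcal Lu$ forward to $y$, using $\beta\ge0$. ∎

Let $G_\kappa=(\kappa^2-\partial_y^2)^{-1}$ be convolution with $e^{-\kappa|y|}/(2\kappa)$. For $N=nu$ and $u,R,\Phi\in X$, system (3.1) is equivalent to
$$
\begin{aligned}
u&=(\lambda-\mathcal L+n)^{-1}\big[R+(F_m-z)\mathcal E\big],\\
R&=\frac1v\int_y^\infty e^{-S(t-y)/v}(FN+nF_m\mathcal E)(t)\,dt,\\
\mathcal E&=\partial_yG_\kappa(N-R).
\end{aligned}\tag{3.4}
$$

**Lemma 8.** *For $\operatorname{Re}S>0$, $s$ is an unstable eigenvalue if and only if (3.4) has a nontrivial solution in $X^3$.*

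*Proof.* For an eigenfunction, $N$ and $n\mathcal E$ lie in $X$. Boundedness forces the last two formulas in (3.4), so $R,\mathcal E\in X$. By (3.2) and $z<1$, we have $u=O(e^{\eta|y|})$. Lemma 7 then gives the first formula and $u\in X$.

Conversely, a solution in $X^3$ decays at $+\infty$ and satisfies (3.2). At $-\infty$ the spatial exponents of (3.1) are $\pm\kappa$, $S/v$ and $-v/2\pm\sqrt{v^2/4+n^-+\lambda}$. None has real part in $[-\eta,0]$. A solution that is $O(e^{\eta|y|})$ therefore decays there. ∎

### 3.3 Absence of unstable short waves

Let $\operatorname{Re}S>0$, $\kappa\ge2(1+\delta)$ and $\eta=\frac12$. Since $v>2$, (3.4) gives
$$
\|R\|\le\|u\|+\delta\|\mathcal E\|,\qquad
\|\mathcal E\|\le\frac{\kappa}{\kappa^2-\frac14}\big(\|u\|+\|R\|\big)\le\frac{8\,(2\|u\|+\delta\|\mathcal E\|)}{15(1+\delta)} .
$$
Hence $\|\mathcal E\|\le\frac{16}{15}\|u\|$. By Lemma 7,
$$
\big(\tfrac{15}4+8\delta\big)\|u\|\le\big(\kappa^2-\tfrac14\big)\|u\|\le\|R\|+(1+\delta)\|\mathcal E\|\le\tfrac{31+32\delta}{15}\|u\| .
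$$
So the solution is trivial. This proves the upper bound in Theorem 4.

## 4 Analysis for small wave numbers

We prove (3.3) by expanding the Evans function of [1]. Put
$$
S=\kappa\hat S,\qquad \hat S_0=(1+\gamma)/\epsilon,\qquad \hat S\in[\hat S_0/2,\,2\hat S_0],\qquad \mu=\sqrt\lambda=O(\sqrt\kappa).
$$
We replace the variable $N'$ by the total current
$$
J=N'+(2+m)N+(n+S)\mathcal E-vR.
$$
By (3.1),
$$
J'=\kappa^2\big(N+(n+S)\Phi\big).\tag{4.1}
$$
Write $\mathbf w=(N,R,\mathcal E,\Phi,J)$.

For $\kappa=S=0$ and $J=0$, the triple $(N,R,\mathcal E)$ solves the linearization of (2.4). Those solutions that also have $\mathcal E(+\infty)=0$ form a three-dimensional space $Z$. We label its elements $[A,B,C]$ by their behavior at $+\infty$:
$$
N=(Ay+B)e^{-y}+O(e^{-3y/2}),\qquad \Phi\to C.
$$

### 4.1 The unstable manifold

The limiting system at $-\infty$ has three positive exponents. One is close to $\lambda^-$. The other two, $S/v$ and $\kappa$, have the eigenvectors
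$$
\big(n^-,\ n^-+\kappa^2-S^2/v^2,\ -S/v,\ -1,\ -v\kappa^2\big),\qquad
\big(0,\ 0,\ \kappa,\ 1,\ (n^-+S)\kappa\big).
$$

We use the conjugation lemma [9]. It states that a linear system whose coefficients converge exponentially, and depend analytically on parameters, is conjugate on a half line to its limiting system. The conjugation is $I+O(e^{-\theta|y|})$ for some $\theta>0$ and is locally analytic in the parameters.

The three eigenvectors thus give solutions $\mathbf w_1,\mathbf w_2,\mathbf w_3$ that span the unstable manifold and are analytic near $\kappa=S=0$. By (4.1), their currents at $y=0$ are
$$
J_1=O(\kappa^2),\qquad J_2=O(\kappa^2),\qquad J_3=n^-\kappa+O(\kappa^2).
$$
At $\kappa=0$ we can normalize $\mathbf w_1$ to be the translation mode,
$$
\mathbf w_1=(-n',\,-r',\,-m',\,1/\epsilon-m,\,0)=[a,\ b-a,\ 1/\epsilon].
$$
Also at $\kappa=0$, Lemma 2 shows that $\mathbf w_2\notin Z$.

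### 4.2 The stable manifold

At $+\infty$ the exponents are $\pm\kappa$, $S/v$ and $-1\pm\mu$. Boundedness and (3.2) admit only $-1-\mu$ and $-\kappa$. All exponents exceed $-5/4$ for small $\kappa$. An approximate solution with residual $O(e^{-3y/2})$ can therefore be corrected to an exact one by a term $O(e^{-3y/2})$. The correction is obtained by variation of constants from $+\infty$ and the contraction principle, and it preserves analytic dependence on parameters.

The exponent $-1-\mu$ gives a solution $\mathbf w_4$ with $N\sim e^{-(1+\mu)y}$ that is analytic in $(\mu,\kappa)$. As $S=\mu^2-\kappa^2$ has no term linear in $\mu$, we have at $y=0$
$$
\mathbf w_4=[-\mu,\,1,\,0]+O(\kappa).
$$

For $\mathbf w_5$ we start from $\Phi=e^{-\kappa y}$. Up to an admissible residual, the first equation of (3.1) is
$$
(\partial_y+1)^2N-\mu^2N=-\kappa\big[(1+\gamma)(ay+b)-a\big]e^{-(1+\kappa)y}.
$$
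It is solved by $N=(Ay+B)e^{-(1+\kappa)y}$ with
$$
\hat SA=(1+\gamma)a,\qquad \hat SB=(1+\gamma)b-a-2A.\tag{4.2}
$$
The corresponding terms of $R$ and $\Phi$ solve nonresonant equations. So $\mathbf w_5$ is analytic in $(\kappa,\hat S)$, and $\mathbf w_5=[A,B,1]+O(\kappa)$ at $y=0$.

Integration of (4.1) from $+\infty$ gives $J_4,J_5=O(\kappa^2)$, since $S\int_0^\infty e^{-\kappa y}dy=\hat S$.

### 4.3 The Evans function

The eigenvalues are the zeros of $\Delta=\det(\mathbf w_1,\dots,\mathbf w_5)|_{y=0}$. Expand along the row of currents and use $\mathbf w_2\notin Z$. With a constant $C_0\ne0$,
$$
\frac{\Delta}{C_0\kappa}
=\det\begin{pmatrix}a&b-a&1/\epsilon\\-\mu&1&0\\A&B&1\end{pmatrix}+O(\kappa)
=a\Big(1-\frac{\hat S_0}{\hat S}\Big)+\mu\Big(b-a-\frac B\epsilon\Big)+O(\kappa).
$$
For small $\kappa$ this real function of $\hat S$ changes sign, and each of its zeros is $\hat S_0+O(\sqrt\kappa)$.

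At $\hat S=\hat S_0$, (4.2) gives $b-a-B/\epsilon=a(v^*/c^*-1)$. Each zero therefore satisfies
$$
\hat S=\hat S_0\Big[1+\big(1-v^*/c^*\big)\sqrt{\kappa\hat S_0}\,\Big]+O(\kappa).
$$
Since $f_\infty\kappa\hat S_0=c^*k$, this is (3.3).

On the compact sets of Lemma 1, the fronts vary continuously and approach their limits at uniform exponential rates. The error terms are then uniform, and the continuous quantities $a$ and $C_0$ stay away from zero. This completes the proof of Theorem 4. ∎

## 5 The dispersion relation of the diffusive layer

In this section $(n,m,z)$ is the profile (2.8) and $p=-n'$. Setting $R=0$ and $F_m=0$ in (3.4) gives the limit problem
$$
\lambda u=(\mathcal L-n)u-z\,\partial_yG_\kappa(nu),\qquad u\in X,\quad \operatorname{Re}\lambda>\eta^2.\tag{5.1}
$$
Its only parameter is $\kappa$. We will prove the following.

**Proposition 9.** *There are $\kappa_*\in(\frac18,\frac12)$ and an analytic function $\lambda_*$, defined on a neighborhood of $(0,\kappa_*]$ in $(0,\infty)$, with*
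$$
\lambda_*(0+)=\tfrac12,\qquad d\lambda_*/d\kappa<0,\qquad \lambda_*(\kappa_*)=\kappa_*^2 .
$$
*The number $\lambda_*(\kappa)$ is an algebraically simple eigenvalue of (5.1), and all other eigenvalues have smaller real part. For $\kappa>\kappa_*$ there is no eigenvalue with $\operatorname{Re}\lambda\ge\kappa^2$.*

### 5.1 A positive formulation

The kernel of $\partial_yG_\kappa$ changes sign. To remove this difficulty, put
$$
N=nu,\qquad M=\int_y^\infty N=n\vartheta,\qquad
\mathcal L_0=n\mathcal Ln^{-1}=\partial_y^2+(2+m)\partial_y+1-n.
$$
Then (5.1) reads $\lambda N=(\mathcal L_0-n)N-p\,\partial_yG_\kappa N$. We have the identities
$$
-(\mathcal L_0M)'=(\mathcal L_0-n)N-pM,\qquad \partial_yG_\kappa N=M-\kappa^2G_\kappa M.\tag{5.2}
$$
The two terms $pM$ cancel, and integration over $(y,\infty)$ gives
$$
\lambda\vartheta=\mathcal L\vartheta+\mathcal K\vartheta,\qquad
\mathcal K\vartheta=\frac1n\int_y^\infty p\;\kappa^2G_\kappa(n\vartheta).\tag{5.3}
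$$
The kernel of $\mathcal K$ is strictly positive.

Since $n$ decreases, $\|\vartheta\|\le\|u\|/\eta$. Conversely, for solutions of (5.3) in $X$, Lemma 7 shows that $u=z\vartheta-\vartheta'\in X$. The same applies to generalized eigenfunctions. So (5.1) and (5.3) have the same eigenvalues and Jordan chains.

Let $X^0$ be the subspace of $X$ on which $e^{\eta y}\vartheta\to0$ at both ends. The operator $\mathcal K$ maps $X$ compactly into $X^0$, for three reasons:

- It maps $X_\eta$ boundedly into $X_{\eta_1}$ for $\eta<\eta_1<\min(1,\kappa)$, by the decay of $n$.
- We have $e^{\eta y}\int_y^\infty p(t)e^{-\eta t}dt\to0$ as $y\to-\infty$.
- The images of bounded sets are locally equicontinuous.

The resolvent of $\mathcal L$ preserves $X^0$. Indeed, for compactly supported data the solution is $O(\min(1,e^{-\eta_1y}))$ with $\eta_1$ slightly above $\eta$. Thus for real $\lambda>\eta^2$,
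$$
P(\lambda,\kappa)=(\lambda-\mathcal L)^{-1}\mathcal K
$$
is compact on $X^0\cong C_0(\mathbb R)$, and it maps nonzero nonnegative functions to positive ones.

By the Krein–Rutman theorem for irreducible operators [10, Ch. V], the spectral radius $\Theta(\lambda,\kappa)$ of such an operator is a positive, algebraically simple eigenvalue. It has a positive eigenfunction and a strictly positive eigenfunctional $\nu$. We extend $\nu$ to $X$ by $\nu=\nu P/\Theta$.

The eigenfunction for one weight is also a positive eigenfunction for any larger admissible weight. Hence $\Theta$ does not depend on $\eta$. It is defined and analytic for all $\lambda,\kappa>0$.

### 5.2 Convexity and monotonicity

**Lemma 10.** *Let $\vartheta$ be the positive eigenfunction of $P$. Then $h=-(n\vartheta)'/p$ is nonnegative and nonincreasing in $y$.*

In other words, $M=n\vartheta$ is an increasing convex function of $n$.

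*Proof.* Let $\mathcal C$ be the closed cone of all $\vartheta_0\ge0$ in $X^0$ for which $n\vartheta_0$ is nonincreasing. For $\vartheta_0\in\mathcal C$, the function $\Psi=\kappa^2G_\kappa(n\vartheta_0)$ is nonnegative and nonincreasing. Put $M=nP\vartheta_0$ and $h=-M'/p$.

We have $(\lambda-\mathcal L_0)M=\int_y^\infty p\Psi$. By (2.10) and (5.2), this equation and its derivative read
$$
\begin{aligned}
\lambda M&=-ph'+(1-n)(M-nh)+\int_y^\infty p\Psi,\\
\lambda h&=h''+(2+m+2p'/p)h'+nh-M+\Psi .
\end{aligned}
$$
Define
$$
U=M+(1-n)h,\qquad Q=\int_y^\infty p\Psi+(1-n)\Psi,\qquad W=\frac{p^2}{(1-n)^2}\exp\int_0^y(2+m).
$$
Then $U'=(1-n)h'$, $Q\ge0$ and $Q'=(1-n)\Psi'\le0$. Adding $1-n$ times the second equation to the first gives
$$
(WU')'=W(\lambda U-Q).\tag{5.4}
$$
By Lemma 7, $U\to0$ at $+\infty$. At $-\infty$ we have $WU'\to0$. This is because the exponential in $W$ decays like a Gaussian, while $p^2h'=p'M'-pM''$ and $1/(1-n)$ grow at most exponentially.

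Suppose that $U'>0$ on a maximal interval $(y_1,y_2)$. Since $WU'\to0$ at $y_1$, (5.4) shows that $\lambda U-Q>0$ at some point of the interval. From there on $\lambda U-Q$ increases, and so does $WU'$. Hence $y_2=\infty$, and $U$ is eventually positive and increasing. This contradicts $U\to0$.

Thus $h'\le0$, and $h\ge0$ because $h(\infty)=0$. In particular $P\mathcal C\subset\mathcal C$. Up to a positive factor, the eigenfunction is
$$
\lim_{\tau\downarrow\Theta}(\tau-\Theta)\sum_{j\ge0}\tau^{-j-1}P^jn .
$$
It lies in $\mathcal C$, hence in $P\mathcal C$, which proves the claim. ∎

**Lemma 11.** *We have $\partial_\lambda\Theta<0$ and $\partial_\kappa\Theta<0$.*

*Proof.* Normalize the eigenfunction by $\nu(\vartheta)=1$. Then
$$
\partial_\lambda\Theta=-\Theta\,\nu\big((\lambda-\mathcal L)^{-1}\vartheta\big)<0,\qquad
\partial_\kappa\Theta=\nu\big((\lambda-\mathcal L)^{-1}(\partial_\kappa\mathcal K)\vartheta\big).
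$$
The kernel of $\partial_\kappa(\kappa^2G_\kappa)$ is the derivative of the odd function $\chi(t)=\frac t2e^{-\kappa|t|}$. Since $(n\vartheta)'=-ph$,
$$
n(y)\,(\partial_\kappa\mathcal K)\vartheta(y)=-\int_{x>y}\int_{t\in\mathbb R}\chi(x-t)\,p(x)p(t)h(t)\,dt\,dx.
$$
The region $t<y$ contributes a strictly negative amount, because there $x>t$. By antisymmetry, the region $t>y$ contributes
$$
-\frac12\iint_{x,t>y}\chi(x-t)\big(h(t)-h(x)\big)p(x)p(t)\,dt\,dx .
$$
This is nonpositive by Lemma 10. ∎

### 5.3 Explicit bounds

We use the following comparison principle. Let $\vartheta>0$ satisfy $\vartheta=O(e^{\eta|y|})$ and $n\vartheta\in X$. If $(\lambda-\mathcal L)\vartheta>\mathcal K\vartheta$, then $\Theta<1$. Indeed, Lemma 7 gives $\vartheta_1=P\vartheta\le\vartheta$ with $\vartheta_1\in X$ and $\vartheta_1\ne\vartheta$. So $P\vartheta_1<\vartheta_1$, and we apply $\nu$. In the same way, the reverse inequality implies $\Theta>1$.

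**(a) $\Theta(\frac12,\kappa)<1$ for all $\kappa$.** Take $\vartheta=1$. Then $\mathcal K1$ is the average over $(y,\infty)$, with weight $p$, of the decreasing function $\kappa^2G_\kappa n$. Hence
$$
\mathcal K1<\int_{\mathbb R}p\,\kappa^2G_\kappa n=\tfrac12 .
$$
The last equality follows from integration by parts and the symmetry of $G_\kappa$.

**(b) Lower bounds.** Suppose that $C,K>0$ satisfy $C(1-Kz)\le n$ everywhere. Take $\vartheta=n^j$ with $j=K\kappa$. Then $(\partial_y+\kappa)(Cn^j)\le\kappa n^{1+j}$, so
$$
\kappa^2G_\kappa n^{1+j}\ge\frac\kappa2\int_{-\infty}^ye^{-\kappa(y-t)}n^{1+j}(t)\,dt\ge\frac C2n^j .
$$
With (2.10) we obtain
$$
\mathcal K\vartheta\ge\frac{C}{2(1+j)}\vartheta,\qquad
(\lambda-\mathcal L)\vartheta=\big[\lambda+j(1-n)-j(1+j)z^2\big]\vartheta.\tag{5.5}
$$

By (2.9) we may take $C=\frac12$ and $K=2$. For $\kappa=\frac18$ and $\lambda=\frac1{64}$, the bracket in (5.5) is at most
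$$
\tfrac1{64}+\tfrac14\big(\tfrac12+z-\tfrac54z^2\big)\le\tfrac1{64}+\tfrac7{40}<\tfrac15=\frac C{2(1+j)} .
$$
Therefore $\Theta(\frac1{64},\frac18)>1$.

Any $C<1$ is admissible for large $K$, since $z$ is bounded away from zero where $n\le C$. So (5.5) also gives $\Theta(\lambda,\kappa)>1$ for each fixed $\lambda<\frac12$ and small $\kappa$.

**(c) $\Theta(\frac14,\frac12)<1$.** Take $\vartheta=m/n=2+m-z$. From $\mathcal L_0m=-nm$ we get
$$
(\tfrac14-\mathcal L)\vartheta=\tfrac14(2-z)+\tfrac54m.
$$
Since $m''=p$, we have $\kappa^2G_\kappa m=m+G_\kappa p$. From $m=n(2-z)/(1-n)$ and (2.9) it follows that $m(1-z)^2\ge2n^2$. Thus
$$
(\tfrac14-\partial_y^2)\sqrt{2m}=\tfrac14\sqrt{2m}\,\big[(n/m-z)^2+1-z^2\big]\ge\tfrac12n(1+z)\ge p,
$$
and so $G_{1/2}\,p\le\sqrt{2m}$.

The ratio $m/n$ increases with $n$. Using $n$ as the integration variable in (5.3), we find
$$
\mathcal K\vartheta\le\tfrac12m+\tfrac23\sqrt{2m}.
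$$
It remains to check that $\frac14(2-z)+\frac34m>\frac23\sqrt{2m}$.

- If $z\le\frac45$, the left side is at least $\sqrt{9m/10}>\sqrt{8m/9}$.
- If $z>\frac45$, then (2.9) gives $n<\frac1{25}$, so $m<\frac1{20}$. The right side is then less than $\frac14$.

### 5.4 Proof of Proposition 9

By Lemma 11, $\Theta(\kappa^2,\kappa)$ decreases strictly. By (b) and (c), the equation
$$
\Theta(\kappa_*^2,\kappa_*)=1\tag{5.6}
$$
has exactly one root, and it lies in $(\frac18,\frac12)$.

For $\kappa\le\kappa_*$, (a) gives a unique $\lambda_*\in[\kappa^2,\frac12)$ with $\Theta(\lambda_*,\kappa)=1$. By the implicit function theorem, $\lambda_*$ is analytic, extends beyond $\kappa_*$, and has negative derivative. By (b), $\lambda_*(0+)=\frac12$.

Let $\vartheta\ne0$ solve (5.3) with complex $\lambda$. Lemma 7 gives
$$
|\vartheta|\le(\operatorname{Re}\lambda-\mathcal L)^{-1}|\mathcal K\vartheta|\le P(\operatorname{Re}\lambda,\kappa)|\vartheta| .
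$$
Applying $\nu$ gives $\Theta(\operatorname{Re}\lambda,\kappa)\ge1$. Hence $\operatorname{Re}\lambda\le\lambda_*$ where $\lambda_*$ is defined, and $\operatorname{Re}\lambda<\kappa^2$ for all $\kappa>\kappa_*$.

If $\operatorname{Re}\lambda=\lambda_*$, then $|\mathcal K\vartheta|=\mathcal K|\vartheta|$. So $\vartheta$ has constant phase, is a multiple of the positive eigenfunction, and $\lambda=\lambda_*$.

A generalized eigenfunction would satisfy $(I-P)\vartheta_1=-(\lambda_*-\mathcal L)^{-1}\vartheta$ with $\vartheta>0$. Applying $\nu$ shows that this is impossible. ∎

## 6 From the diffusive layer to the full front

We now prove Theorem 5 with $S_*(\kappa)=\lambda_*(\kappa)-\kappa^2$. For $\delta\le\frac12$, section 3.3 excludes instability at $\kappa\ge3$.

We may assume $\kappa_1<\frac18$, and we take $\eta=\kappa_1/2$. Let $\Omega$ be the set of $(\kappa,S)$ with $\operatorname{Re}S\ge-\kappa_1^2/2$ and $\kappa$ in a small closed complex neighborhood of $[\kappa_1,3]$. On $\Omega$, both $\operatorname{Re}\lambda-\eta^2$ and $\operatorname{Re}\kappa-\eta$ are bounded below by a positive constant.

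### 6.1 Elimination of the ions

The integral operator in the second line of (3.4) has norm at most $1/(v\eta+\operatorname{Re}S)=O(\delta)$. For small $\delta$, the last two lines of (3.4) therefore determine $R$ and $\mathcal E$ from $N$, with $\|R\|=O(\delta)\|N\|$. So (3.4) becomes $N=T_\delta N$, where $T_\delta(\kappa,S)$ is analytic and
$$
T_\delta=-n(\lambda-\mathcal L+n)^{-1}z\,\partial_yG_\kappa+O(\delta)\tag{6.1}
$$
in operator norm on $X$, uniformly on $\Omega$.

Let $T_0$ be the first term of (6.1), evaluated on the profile (2.8). Under $N=nu$, the kernels and Jordan chains of $I-T_0$ correspond to those of (5.1).

**Lemma 12.** *The operator $T_0$ is compact. Uniformly on $\Omega$, $\|T_0\|\to0$ as $|S|\to\infty$, and $\|T_\delta-T_0\|\to0$ as $\delta\to0$.*

*Proof.* Take fronts with $\delta_i\to0$, points $(\kappa_i,S_i)\in\Omega$ and functions with $\|N_i\|\le1$. Put
$$
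\mathcal E_i=\partial_yG_{\kappa_i}N_i,\qquad u_i=(\lambda_i-\mathcal L_i+n_i)^{-1}z_i\mathcal E_i .
$$
Both sequences are bounded in $X$. The $\mathcal E_i$ are locally equicontinuous, so we may assume that they converge locally uniformly.

*The tails of $n_iu_i$ are uniformly small in $X$.* On the right, (2.5) and (2.6) give $n_i\le(1+2\epsilon_i)m_i$. This is uniformly small for large $y$, by Lemma 3 and the monotonicity of $m_i$.

On the left, fix $\theta>0$. There is $y_\theta$ such that $\beta_i\ge m_i\ge1/(\theta\eta)$ for $y\le y_\theta$ and large $i$. For a large constant $C_\theta$ it follows that
$$
(\operatorname{Re}\lambda_i-\mathcal L_i)(\theta e^{-\eta y}+C_\theta)\ge e^{-\eta y}\quad\text{on }\mathbb R .
$$
Hence $e^{\eta y}|u_i|\le C(\theta+C_\theta e^{\eta y})$.

*The $u_i$ converge on bounded intervals, along a subsequence.* If $(\kappa_i,S_i)$ converges, Lemma 7 bounds $u_i'$. By Lemma 3 and uniqueness, $u_i$ then converges locally uniformly to the solution of the limiting equation.

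If $|S_i|\to\infty$, take a smooth cutoff $\zeta$. Then $(\lambda_i-\partial_y^2)(\zeta u_i)=g_i+\tilde g_i'$ with uniformly bounded $g_i$ and $\tilde g_i$. The Green function of $\lambda_i-\partial_y^2$ has $W^{1,1}$ norm $O(|\lambda_i|^{-1/2})$. So $u_i\to0$ locally uniformly.

Thus $T_{\delta_i}N_i$ converges in $X$ along a subsequence. The same argument applies to $T_0N_i$ and gives the same limit, which is zero if $|S_i|\to\infty$. All three claims follow. ∎

### 6.2 Proof of Theorem 5

By Lemma 12, for small $\delta$ the eigenvalues in $\Omega$ lie in a fixed bounded set. As $\delta\to0$, they can accumulate only at eigenvalues of (5.1).

Choose $\theta>0$ so small that $S_*$ is defined and exceeds $-\kappa_1^2/4$ on $[\kappa_1,\kappa_*+\theta]$. By Proposition 9, for small $\delta$ there is no eigenvalue with $\operatorname{Re}S\ge0$ and $\kappa\in[\kappa_*+\theta,3]$.

For $\kappa\in[\kappa_1,\kappa_*+\theta]$, the eigenvalue $S_*(\kappa)$ is simple. Near each point of its graph, Lyapunov–Schmidt reduction turns $N=T_\delta N$ into a scalar analytic equation $d_\delta(\kappa,S)=0$. Here $d_\delta\to d_0$ uniformly on a complex neighborhood, and $\partial_Sd_0\ne0$.

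There is therefore exactly one eigenvalue $S_\delta(\kappa)$ near $S_*(\kappa)$. It is simple and analytic in $\kappa$, and by Cauchy's estimate $S_\delta\to S_*$ in $C^1$. It is real for real $\kappa$, since its complex conjugate is also an eigenvalue. For small $\delta$, all other eigenvalues have smaller real part. Otherwise they would accumulate at a second eigenvalue of (5.1) with real part at least $\lambda_*$.

Since $dS_*/d\kappa<0$, the function $S_\delta$ decreases strictly and has exactly one zero $\kappa_\delta$, and $\kappa_\delta\to\kappa_*$. By Lemma 8, $k_0=\kappa_\delta\Lambda^*$. This proves the three assertions. ∎

## 7 Comparison with earlier dispersion formulas

**The boundary layer formula.** On the scale $k\sim\Lambda^*$, the formula of [5] reduces to $S=\frac12-\kappa^2$. Theorem 5 shows that this is a strict upper bound for $S_*$. It has the correct scaling, but its cutoff $1/\sqrt2$ is excluded by $\kappa_*<\frac12$. The calculation in [5] displaces the layer rigidly, which corresponds to constant $h$ in Lemma 10.

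**The empirical fit.** The values of $k_0/\Lambda^*$ reported in [1] lie between $0.249$ and $0.260$, inside our interval for $\kappa_*$. Both fit formulas proposed there tend to $S=\frac13(1-4\kappa)$ as $\delta\to0$. They are not asymptotically exact, because $S_*(0+)=\frac12$. This value agrees with the plateau found in [4] for $D=0$.

Since $S_*$ decreases, the fastest growing wave numbers are $o(k_0)$ as $\delta\to0$. The ratio $k_{\max}/k_0$, found in [1] to lie between $0.22$ and $0.30$, is therefore not universal.

**Long waves.** By (3.3), the remainder $O(k^2)$ stated in [1] is correct only if $c^*=v^*$. For the Townsend law, $c^*-v^*=\epsilon(1-|E_\infty|)$. The $k^{3/2}$ term thus vanishes precisely at $E_\infty=-1$, which is the field used for the detailed small-$k$ test in [1].

## 8 Conclusion and outlook

We have shown that the diffusion length sets the shortest unstable wave length of a pulled negative streamer front. For a thin diffusive layer, the constant of proportionality is the root of the parameter-free equation (5.6). In this regime stability is lost through a single real eigenvalue.

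Three questions remain open. We have not evaluated $\kappa_*$ beyond the bounds $\frac18<\kappa_*<\frac12$, and we do not claim that it equals $\frac14$. We have not proved instability for the wave numbers between the ranges of Theorems 4 and 5, where the maximal growth rate is expected for small $\delta$. Finally, our results concern the linearized problem, and the nonlinear development of the instability into branches requires other methods.
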